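\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{cite}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\bW}{\overline{\mathcal{W}}}
\newcommand{\bD}{\bar{D}}

\begin{document}
\title[completeness of the squared eigenfunction symmetries]{on the completeness of the squared eigenfunction symmetries of the Toda lattice hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The squared eigenfunction symmetries of the Toda lattice hierarchy are proved to be complete. A symmetry of finite order is allowed to depend in an arbitrary smooth way on the times, the wave matrices, the tau function, finitely many eigenfunctions and adjoint eigenfunctions, and their potentials. Every such symmetry is shown to be a series in the additional symmetries plus a linear combination of squared eigenfunction symmetries, with constant coefficients. The symmetries of the two-dimensional Toda lattice equation itself, and those of the first $N$ pairs of flows, are classified in the same class of functions. It follows that every symmetry of finite order which does not involve the eigenfunctions acts linearly on the tau function, a converse to the Adler-Shiota-van Moerbeke (ASvM) formulas.

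\textbf{Keywords}: squared eigenfunction symmetry, the Toda lattice hierarchy, additional symmetry, completeness, characteristic vector fields, ASvM formula.
\end{abstract}
\maketitle

\section{Introduction}
In many integrable hierarchies, the product of an eigenfunction and an adjoint eigenfunction defines a flow which commutes with all the time flows. This is the squared eigenfunction symmetry \cite{oevel,OC}. When the two factors are the wave function and its adjoint, the expansion in the spectral parameters gives the additional symmetries of Orlov and Schulman \cite{OS,ANP}. By the Adler-Shiota-van Moerbeke (ASvM) formulas \cite{ASM,dickey}, these act on the tau function as linear operators.

For the Toda lattice hierarchy of Ueno and Takasaki \cite{UT}, the squared eigenfunction symmetry was constructed by Cheng and He \cite{CH}. They proved that the Kronecker product $q\otimes r$ defines a symmetry, that it generates the additional symmetries, and that it leads to the ASvM formulas. The work closest to theirs goes in three directions.
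1) The construction has been carried over to the Toda hierarchies of types B and C \cite{CH2}, and recently to the modified Toda hierarchy \cite{GWZC}. The Darboux transformations and the spectral representation of Toda eigenfunctions are treated in \cite{NW,WCC}.
2) For the two-dimensional Toda lattice equation, infinite families of higher symmetries, which involve nonlocal variables, are constructed in \cite{KS,LQ,shabat}. For the KP equation, symmetries containing arbitrary functions are obtained from the additional symmetries in \cite{OW}.
3) Complete lists are known for the point symmetries of the infinite lattice \cite{LWM,LWY}, and for the higher symmetries of finite Toda systems (see \cite{kiselev}).
For the infinite lattice and its hierarchy, however, we know of no result which says whether the higher symmetries so constructed are all the symmetries.

In this paper that question is answered. We consider flows of the wave matrices given by arbitrary smooth expressions of finite order in the times, the wave matrices, the tau function, eigenfunctions $q_\alpha$, adjoint eigenfunctions $r_\beta$ and their potentials. No polynomiality, homogeneity or invariance under lattice translations is assumed. The main result (Theorem \ref{thm:full}) is that such a flow is a symmetry of the hierarchy \emph{if and only if} it is generated by
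\[
\sum_{m,l}b_{ml}M_1^mL_1^l+\sum_{m,l}\bar b_{ml}M_2^mL_2^l+\sum_{\alpha,\beta}c_{\alpha\beta}\,q_\alpha\otimes r_\beta ,
\]
where $L_i$ and $M_i$ are the Lax and Orlov-Schulman operators, and the coefficients are constants subject to an explicit condition on their support. The ``if'' part is in essence the result of \cite{ASM,CH}, and the ``only if'' part is new. It is deduced from a classification of the solutions of the single linearized Toda lattice equation (Theorem \ref{thm:eq}), which also gives the symmetries of the first $N$ pairs of flows for every $N$ (Theorem \ref{thm:N}).

Two ideas are borrowed from the theory of finite hyperbolic systems: the characteristic vector fields, and the splitting of a symmetry into an $x$-part and a $y$-part \cite{ZS,LSS}. Lemma \ref{lem:half} below can be regarded as an infinite-dimensional analogue of the rigidity of the standard differential systems on flag manifolds \cite{yamaguchi}. Everything needed from these ideas is proved here directly.

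The plan is as follows. Section 2 recalls the hierarchy. Section 3 defines the symmetries of finite order. In Section 4 the linearized Toda lattice equation is solved. The completeness is proved in Section 5, and the action on the tau function is computed in Section 6. Section 7 contains some concluding remarks.

\section{the Toda lattice hierarchy}
The material of this section is known \cite{UT,ASM,CH}. All matrices are indexed by $\mathbb Z\times\mathbb Z$. Let $e_{ij}$ be the matrix units, $\Lambda=\sum_ie_{i,i+1}$, $J=\sum_ie_{i,-i}$ and $\Pi_n=\sum_{i<n}e_{ii}$. For $P=\sum_k\diag[P_k(n)]\Lambda^k$, we write $P_u$, $P_l$ and $P_{>0}$ for the parts with $k\ge0$, $k<0$ and $k>0$. We call $P$ \emph{bounded above} if $P_k=0$ for $k\gg0$, and \emph{bounded below} if $P_k=0$ for $k\ll0$.

The wave matrices are
\[
S_1=\sum_{i\ge0}\diag[w_i(n)]\Lambda^{-i},\qquad S_2=\diag[e^{\phi(n)}]V,\qquad V=\sum_{i\ge0}\diag[v_i(n)]\Lambda^i,
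\]
with $w_0=v_0=1$. Put $L_1=S_1\Lambda S_1^{-1}$, $L_2=S_2\Lambda^{-1}S_2^{-1}$, $B_{x_k}=(L_1^k)_u$ and $B_{y_k}=(L_2^k)_l$. The hierarchy consists of the commuting flows
\begin{equation}\label{sato}
\begin{aligned}
\pa_{x_k}S_1&=B_{x_k}S_1-S_1\Lambda^k,&\pa_{x_k}S_2&=B_{x_k}S_2,\\
\pa_{y_k}S_1&=B_{y_k}S_1,&\pa_{y_k}S_2&=B_{y_k}S_2-S_2\Lambda^{-k},
\end{aligned}\qquad k\ge1.
\end{equation}
The letter $t$ stands for any of the times $x_k,y_k$. An eigenfunction $q$ and an adjoint eigenfunction $r$ are vectors satisfying
\begin{equation}\label{eigen}
\pa_tq=B_tq,\qquad \pa_tr=-B_t^Tr,
\end{equation}
and $(q\otimes r)_{ij}=q(i)r(j)$.

For a matrix $X$ with finitely many nonzero diagonals and any matrix $Y$, set
\[
\omega_n(X,Y)=\tr([\Pi_n,X]Y)=\sum_{i<n\le j}(X_{ij}Y_{ji}-X_{ji}Y_{ij}).
\]
Since $[\Pi_n,X]$ has finitely many nonzero entries, the cyclicity of the trace gives
\begin{equation}\label{cocycle}
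\begin{gathered}
\omega_{n+1}(X,Y)-\omega_n(X,Y)=[X,Y]_{nn},\\
\omega_n([X,X'],Y)=\omega_n(X,[X',Y])-\omega_n(X',[X,Y]).
\end{gathered}
\end{equation}
By \eqref{cocycle} and the zero curvature equations for the $B_t$, the relations
\begin{equation}\label{potential}
\Omega(n+1)-\Omega(n)=q(n)r(n),\qquad \pa_t\Omega(n)=\omega_n(B_t,q\otimes r)
\end{equation}
are compatible. They define the squared eigenfunction potential $\Omega$ up to a constant.

There is a tau function $\tau(n)=\tau(n;x,y)$ such that
\[
\sum_iw_i(n)z^{-i}=\frac{\tau(n;x-[z^{-1}],y)}{\tau(n;x,y)},\qquad
e^{\phi(n)}\sum_iv_i(n)z^i=\frac{\tau(n+1;x,y-[z])}{\tau(n;x,y)},
\]
where $[z]=(z,z^2/2,\dots)$. Put $F=\log\tau$, $Z_n=S_1^{-1}\Pi_nS_1-\Pi_n$ and $\bar Z_n=S_2^{-1}\Pi_nS_2-\Pi_n$. Define differential operators $H_{ji}$ with constant coefficients by
\[
\sum_{i,j\ge0}H_{ji}(\pa_x)\lambda^{-j-1}\mu^{-i-1}=\frac1{\mu-\lambda}\Big(\exp\Big(\sum_{k\ge1}\frac{\lambda^{-k}-\mu^{-k}}k\pa_{x_k}\Big)-1\Big).
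\]
The summation formulas for $\Psi_1^*\Psi_1$ and $\Psi_2^*\Psi_2$ in \cite[Section 4]{CH}, written in components, state that
\begin{equation}\label{hook}
(Z_n)_{n+j,n-1-i}=\frac{H_{ji}(\pa_x)\tau(n)}{\tau(n)},\qquad
(\bar Z_n)_{n-1-j,n+i}=-\frac{H_{ji}(\pa_y)\tau(n)}{\tau(n)}
\end{equation}
for $i,j\ge0$. All other entries of $Z_n$ and $\bar Z_n$ vanish by triangularity. Taking $\mu=\lambda$, one sees that the wave matrices determine $F$ up to a constant through
\begin{equation}\label{taudef}
F(n+1)-F(n)=\phi(n),\quad \pa_{x_k}F(n)=\tr(\Lambda^kZ_n),\quad \pa_{y_k}F(n)=-\tr(\Lambda^{-k}\bar Z_n).
\end{equation}

The Orlov-Schulman operators are $M_1=S_1\Gamma S_1^{-1}$ and $M_2=S_2\bar\Gamma S_2^{-1}$, where
\[
\Gamma=\diag[n]\Lambda^{-1}+\sum_kkx_k\Lambda^{k-1},\qquad \bar\Gamma=-\diag[n]\Lambda+\sum_kky_k\Lambda^{1-k}.
\]
Note that $[\Lambda,\Gamma]=1$. The matrices $M_i^mL_i^l$ generate the additional symmetries. They are the coefficients of special squared eigenfunctions: for the wave function $\Psi_1(z)=e^{\sum x_kz^k}S_1(z^n)_{n\in\mathbb Z}$ and its adjoint $\Psi_1^*(z)=e^{-\sum x_kz^k}(S_1^{-1})^T(z^{-n})_{n\in\mathbb Z}$, one has \cite{CH}
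\begin{equation}\label{generating}
\lambda^{-1}\Psi_1(\mu)\otimes\Psi_1^*(\lambda)=\sum_{m\ge0}\frac{(\mu-\lambda)^m}{m!}\sum_{l\in\mathbb Z}\lambda^{-l-1}M_1^mL_1^l ,
\end{equation}
and likewise for $M_2^mL_2^l$ and the wave functions $\Psi_2,\Psi_2^*$ of $S_2$.

\section{the symmetries of finite order}
Fix $N\ge1$, and keep only the times $x_k,y_k$ with $k\le N$, the others being set to zero. We call the result the \emph{$N$-th system}. Take finitely many eigenfunctions $q_\alpha$ and adjoint eigenfunctions $r_\beta$, possibly none, with potentials $\Omega_{\alpha\beta}$. The initial values of a formal solution can be prescribed freely, so we regard
\begin{equation}\label{variables}
x_k,\ y_k,\ F(n),\ w_i(n),\ v_i(n),\ q_\alpha(n),\ r_\beta(n),\ \Omega_{\alpha\beta}(0)\qquad(k\le N,\ i\ge1,\ n\in\mathbb Z)
\end{equation}
as independent variables. Choose any base point in this space. As the system is autonomous, we take its times to be zero.

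Let $\cR$ be the ring of germs at the base point of functions of finitely many of the variables \eqref{variables}. One may use either real smooth or complex holomorphic functions. Equations \eqref{sato}, \eqref{eigen}, \eqref{potential} and \eqref{taudef} define commuting total derivatives $D_t$ on $\cR$. From now on $\pa_t$, applied to an element of $\cR$, is the derivative with respect to the explicit dependence on $t$.

A sequence $(G(n))_{n\in\mathbb Z}$ in $\cR$ has \textbf{finite order} if there is a $p$ such that no $G(n)$ depends on a variable $w_i(m)$ or $v_i(m)$ with $i>p$. No other relation between the different $G(n)$ is required.

A flow of the wave matrices assigns an element of $\cR$ to each of $w_i(n),v_i(n),\phi(n)$, and acts on functions of $S_1,S_2$ by the chain rule. Every flow can be written uniquely as
\begin{equation}\label{flow}
\pa_QS_1=Q_lS_1,\qquad \pa_QS_2=-Q_uS_2,
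\end{equation}
where $Q$ is a matrix with entries in $\cR$. We call $Q$ a \textbf{symmetry} of the $N$-th system if $[\pa_Q,D_t]S_1=[\pa_Q,D_t]S_2=0$ for all its times $t$. This is the notion used in \cite{CH}. The symmetry has \textbf{finite order} if the sequence $\pa_Q\phi(n)=-Q_{nn}$ has finite order.

A \textbf{symmetry of finite order of the whole hierarchy} is a sequence $Q^{(N)}$, $N\ge1$, of such symmetries of the $N$-th systems, such that $Q^{(N+1)}$ becomes $Q^{(N)}$ at $x_{N+1}=y_{N+1}=0$. The order may grow with $N$, as it does for the additional symmetries.

\begin{proposition}\label{prop:lax}
The flow \eqref{flow} commutes with $D_t$ if and only if
\begin{equation}\label{laxQ}
D_tQ=[B_t,Q].
\end{equation}
\end{proposition}
\begin{proof}
From \eqref{sato} and \eqref{flow},
\begin{align*}
([\pa_Q,D_t]S_1)S_1^{-1}&=\pa_QB_t-(D_tQ_l-[B_t,Q_l]),\\
([\pa_Q,D_t]S_2)S_2^{-1}&=\pa_QB_t+(D_tQ_u-[B_t,Q_u]).
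\end{align*}
The first left-hand side is strictly lower triangular, and the second is upper triangular. So both vanish exactly when their difference $D_tQ-[B_t,Q]$ does.
\end{proof}

In particular $q_\alpha\otimes r_\beta$ is a symmetry. Next let $A$ be bounded above and $\bar A$ bounded below, with entries depending only on the times. Put
\begin{align*}
\nabla_{x_k}A&=\pa_{x_k}A-[\Lambda^k,A],&\nabla_{y_k}A&=\pa_{y_k}A,\\
\bar\nabla_{x_k}\bar A&=\pa_{x_k}\bar A,&\bar\nabla_{y_k}\bar A&=\pa_{y_k}\bar A-[\Lambda^{-k},\bar A].
\end{align*}
If the $c_{\alpha\beta}$ also depend only on the times, then the matrix
\begin{equation}\label{standard}
Q=S_1AS_1^{-1}+S_2\bar AS_2^{-1}+\sum_{\alpha,\beta}c_{\alpha\beta}\,q_\alpha\otimes r_\beta
\end{equation}
has entries in $\cR$ and a diagonal of finite order. By \eqref{sato} and \eqref{eigen},
\begin{equation}\label{dress}
D_tQ-[B_t,Q]=S_1(\nabla_tA)S_1^{-1}+S_2(\bar\nabla_t\bar A)S_2^{-1}+\sum(\pa_tc_{\alpha\beta})\,q_\alpha\otimes r_\beta .
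\end{equation}

\begin{lemma}\label{lem:unique}
The matrix \eqref{standard} vanishes if and only if all $c_{\alpha\beta}=0$ and $A=-\bar A$ is a scalar matrix.
\end{lemma}
\begin{proof}
Suppose that $Q=0$. The dependence on $q,r$ gives $c_{\alpha\beta}=0$. The entries of $Q$ are polynomials in $w,v,e^{\pm\phi}$, so any values of $S_1,S_2$ may be substituted. The choice $S_1=S_2=1$ gives $\bar A=-A$. Taking one of $S_1,S_2$ equal to $1$ and the other equal to $1+e_{kl}$ shows that $A$ commutes with every $e_{kl}$, $k\ne l$. Hence $A$ is scalar. The converse is clear.
\end{proof}

The equations $\nabla_tA=0$ can be solved with arbitrary functions, as in the KP case \cite{OW}. Put $T=\Gamma\Lambda^{1-N}/N$. Then $T-x_N$ is strictly lower triangular, so for a germ $f$ of one variable the series
\[
f(T)=\sum_{j\ge0}\frac{f^{(j)}(x_N)}{j!}(T-x_N)^j
\]
is finite on each diagonal. Functions of $\bar T=\bar\Gamma\Lambda^{N-1}/N$ are defined in the same way, by expansion at $y_N$. We set $f(M_1L_1^{1-N}/N)=S_1f(T)S_1^{-1}$ and $g(M_2L_2^{1-N}/N)=S_2g(\bar T)S_2^{-1}$.

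\begin{lemma}\label{lem:bare}
The solutions of $\nabla_tA=0$ (for all $t$) which are bounded above are exactly the series $A=\sum_{k\le p}f_k(T)\Lambda^k$. The solutions of $\bar\nabla_t\bar A=0$ which are bounded below are exactly the series $\bar A=\sum_{k\le p}g_k(\bar T)\Lambda^{-k}$. The germs $f_k,g_k$ are unique.
\end{lemma}
\begin{proof}
The derivation $\nabla_{x_k}$ kills $\Lambda$ and $\Gamma$. Thus $\nabla_{x_k}(T-x_N)=-\delta_{kN}$, and so $\nabla_tf(T)=0$.

Conversely, let $A=\sum_{k\le p}\diag[A_k(n)]\Lambda^k$ be a solution. It is independent of $y$, and
\[
\pa_{x_j}A_{k+j}(n)=A_k(n+j)-A_k(n),\qquad 1\le j\le N.
\]
The case $j=1$ shows, by downward induction on $k$, that every $A_k$ is a polynomial in $n$. The case $j=N$ shows that $A_k$ is periodic for $k>p-N$. These $A_k$ are therefore independent of $n$. Taking $k=p-j$ gives $\pa_{x_j}A_p=0$ for $j<N$. Hence $A_p=f_p(x_N)$ for a unique $f_p$. Subtract $f_p(T)\Lambda^p$ and repeat.

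The second statement follows on conjugating by $J$ and exchanging $x$ and $y$.
\end{proof}

\section{the characteristic vector fields and the linearized Toda lattice equation}
This section uses only $D=D_{x_1}$ and $\bD=D_{y_1}$. A function of the remaining times will be called a \emph{parameter}. We have $B_{x_1}=\Lambda+\diag[u(n)]$ and $B_{y_1}=\diag[a(n)]\Lambda^{-1}$, where
\[
a(n)=e^{F(n+1)-2F(n)+F(n-1)},\qquad u(n)=w_1(n)-w_1(n+1).
\]
With $\bar u(n)=v_1(n)-v_1(n-1)$, the two derivations are given by
\begin{equation}\label{D}
\begin{gathered}
DF(n)=-w_1(n),\qquad Dv_i(n)=a(n+1)v_{i-1}(n+1),\\
Dw_i(n)=w_{i+1}(n+1)-w_{i+1}(n)+u(n)w_i(n),\qquad D\Omega(n)=q(n)r(n-1),\\
Dq(n)=q(n+1)+u(n)q(n),\qquad Dr(n)=-r(n-1)-u(n)r(n),
\end{gathered}
\end{equation}
and
\begin{equation}\label{Dbar}
\begin{gathered}
\bD F(n)=-v_1(n-1),\qquad \bD w_i(n)=a(n)w_{i-1}(n-1),\\
\bD v_i(n)=v_{i+1}(n-1)-v_{i+1}(n)+\bar u(n)v_i(n),\quad \bD\Omega(n)=-a(n)q(n-1)r(n),\\
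\bD q(n)=a(n)q(n-1),\qquad \bD r(n)=-a(n+1)r(n+1).
\end{gathered}
\end{equation}
Put $\theta_m=D\log a(m)=u(m)-u(m-1)$ and $C_{nm}=2\delta_{nm}-\delta_{n,m+1}-\delta_{n,m-1}$. Then $a$ satisfies the two-dimensional Toda lattice equation $D\bD\log a(n)=\sum_mC_{nm}a(m)$. Its linearization is
\begin{equation}\label{lin}
D\bD\rho(n)=\sum_mC_{nm}a(m)\rho(m).
\end{equation}
If $Q$ satisfies \eqref{laxQ} for $t=x_1,y_1$, then by Proposition \ref{prop:lax} a solution of \eqref{lin} is given by
\[
\rho_Q(n):=Q_{nn}-Q_{n-1,n-1}=-\pa_Q\log a(n).
\]

Comparison of \eqref{D} with \eqref{Dbar} shows that $D$ and $\bD$ are interchanged by the involution
\begin{gather*}
\iota:\quad x_k\leftrightarrow y_k,\qquad w_i(n)\leftrightarrow v_i(-n),\qquad F(n)\mapsto F(1-n),\\
q(n)\mapsto e^{-\phi(-n)}q(-n),\qquad r(n)\mapsto e^{\phi(-n)}r(-n),\qquad \Omega(n)\mapsto-\Omega(1-n).
\end{gather*}
It satisfies $\iota a(n)=a(1-n)$ and $\iota S_1=JVJ$. It moves the base point, which is harmless because the base point is arbitrary.

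We need three subrings $\cO\subset\cW\subset\cU$ of $\cR$. Elements of $\cO$ depend only on the times other than $y_1$. Elements of $\cW$ may also depend on $w$. Elements of $\cU$ may further depend on $q,r,\Omega$. Similarly, elements of $\bO$ depend only on the times other than $x_1$, and elements of $\bW$ may also depend on $v$. Note that
\[
D\cU\subset\cU,\qquad \bD\bW\subset\bW,\qquad D\bW\subset\sum_ma(m)\bW .
\]
The functions $1$, $a(m)$, $a(m)F(k)$ are linearly independent over the functions which do not involve $F$, so their coefficients may be compared.

For $k>l$, define the \textbf{characteristic vector field}
\begin{align*}
E_{kl}={}&\sum_{j\le l}(S_1)_{lj}\frac{\pa}{\pa(S_1)_{kj}}+\sum_\alpha q_\alpha(l)\frac{\pa}{\pa q_\alpha(k)}-\sum_\beta r_\beta(k)\frac{\pa}{\pa r_\beta(l)}\\
&-\mathbf 1_{l<0\le k}\sum_{\alpha,\beta}q_\alpha(l)r_\beta(k)\frac{\pa}{\pa\Omega_{\alpha\beta}(0)},
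\end{align*}
and put $X_m=E_{m,m-1}$. Thus $E_{kl}S_1=e_{kl}S_1$, $E_{kl}q=e_{kl}q$, $E_{kl}r=-e_{lk}r$ and $E_{kl}\Omega(n)=-\mathbf 1_{l<n\le k}\,q(l)r(k)$. Evaluating on $S_1,q,r$ and on $\Omega(l)$, we find
\begin{equation}\label{bracket}
E_{kl}=[E_{jl},E_{kj}],\qquad k>j>l.
\end{equation}
On $\cU$ we have
\begin{equation}\label{XD}
\bD=\sum_ma(m)X_m,\qquad X_mD=(D+\theta_m)X_m .
\end{equation}
The first relation is \eqref{Dbar}, and the second is the coefficient of $a(m)$ in $\bD D=D\bD$. Also $X_mu(n)=\delta_{mn}-\delta_{m,n+1}$, and hence $X_m\theta_n=C_{nm}$.

Suppose that $G\in\cU$ involves $(S_1)_{ij}$, $q(i)$, $r(i)$ only for $|i|,|j|<H$. For $l\le-H$ and $k\ge H$,
\begin{equation}\label{far1}
E_{kl}G=-\sum_{\alpha,\beta}q_\alpha(l)r_\beta(k)\frac{\pa G}{\pa\Omega_{\alpha\beta}(0)}.
\end{equation}
If moreover $G$ is independent of $\Omega$, then for $|i|<H$,
\begin{equation}\label{far2}
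E_{il}G=\sum_\alpha q_\alpha(l)\frac{\pa G}{\pa q_\alpha(i)},\qquad E_{ki}G=-\sum_\beta r_\beta(k)\frac{\pa G}{\pa r_\beta(i)} .
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $G\in\cR$.
\begin{enumerate}
\item If $\bD G\in\sum_ma(m)\cW$, then $G\in\cW$. If $DG\in\sum_ma(m)\bW$, then $G\in\bW$.
\item $\ker\bD=\cO$ and $\ker D=\bO$.
\item For $s\ge1$, the operator $D+\theta_{m_1}+\dots+\theta_{m_s}$ is injective on $\cU$.
\end{enumerate}
\end{lemma}
\begin{proof}
By means of $\iota$, it is enough to prove (1) and (2) for $\bD$.

(1) Suppose that $G$ depends on $v$, and let $p$ be the largest index for which some $v_p(n)$ occurs. As $\bD G$ is independent of $v$,
\[
0=\frac{\pa(\bD G)}{\pa v_{p+1}(n)}=\frac{\pa G}{\pa v_p(n+1)}-\frac{\pa G}{\pa v_p(n)}\qquad\text{for all }n.
\]
These partial derivatives of $G$ vanish for large $n$, hence for all $n$, a contradiction. So $G$ is independent of $v$. Then $\pa G/\pa F(n)=-\pa(\bD G)/\pa v_1(n-1)=0$.

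Now $\bD G=\pa_{y_1}G+\sum a(m)X_mG$. Comparing coefficients gives $G\in\cU$ and $X_mG\in\cW$. The fields $E_{kl}$ preserve $\cW$, so \eqref{bracket} gives $E_{kl}G\in\cW$ for all $k>l$. The variables $q_\alpha(l),r_\beta(k)$ in \eqref{far1} do not occur in $G$, so $G$ must be independent of $\Omega$. In the same way \eqref{far2} shows that it is independent of $q$ and $r$.

(2) If $\bD G=0$, then $G\in\cW$ and all $X_mG=0$, so all $E_{kl}G=0$. If $G$ depended on the $k$-th row of $S_1$, take the least $l$ for which $(S_1)_{kl}$ occurs. Then $E_{kl}G=\pa G/\pa(S_1)_{kl}\ne0$. Hence $G\in\cO$.

(3) If the operator kills $G\in\cU$, then $a(m_1)\cdots a(m_s)G\in\ker D=\bO$. The product of the $a(m_i)$ is the exponential of a nonzero linear form in $F$, while $G$ is independent of $F$. Therefore $G=0$.
\end{proof}

With these facts, the two directions can be separated.

\begin{lemma}\label{lem:split}
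Every solution $\rho$ of \eqref{lin} of finite order is a sum of two solutions $\rho_1,\rho_2$ with $\rho_1(n)\in\cU$ and $\rho_2(n)\in\bW$.
\end{lemma}
\begin{proof}
Write $\pa_{i,m}=\pa/\pa v_i(m)$. From \eqref{D} and \eqref{Dbar},
\begin{equation}\label{comm}
[\pa_{i,m},D]=a(m)\pa_{i+1,m-1},\qquad [\pa_{i,m},\bD]=Y_{i,m}+\cdots .
\end{equation}
Here $Y_{i,m}=\pa_{i-1,m+1}-\pa_{i-1,m}$ for $i\ge2$, and $Y_{1,m}=-\pa/\pa F(m+1)$. The dots stand for a combination of the $\pa_{j,k}$, $j\ge i$, with coefficients in $\bW$.

Assume, for some $i\ge1$, that
\begin{equation}\label{hyp}
\pa_{j,m}\rho(n)\in\bW\qquad\text{for all }j\ge i\text{ and all }m,n.
\end{equation}
This holds for large $i$, because $\rho$ has finite order. By \eqref{comm}, $\pa_{i+1,m-1}\bD\rho(n)\in\bW$. Applying $\pa_{i,m}$ to \eqref{lin} gives
\[
D\big(\pa_{i,m}\bD\rho(n)\big)=-a(m)\pa_{i+1,m-1}\bD\rho(n)+\sum_kC_{nk}a(k)\pa_{i,m}\rho(k)\in\sum_ka(k)\bW .
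\]
By Lemma \ref{lem:kernel}(1), $\pa_{i,m}\bD\rho(n)\in\bW$, and so $Y_{i,m}\rho(n)\in\bW$ by \eqref{comm}. If $i\ge2$, summation over $m$ gives \eqref{hyp} for $i-1$, since $\pa_{i-1,m}\rho(n)=0$ for large $|m|$. Hence \eqref{hyp} holds for $i=1$, and the same argument then gives $\gamma(n,m):=\pa\rho(n)/\pa F(m)\in\bW$. Equality of mixed derivatives shows that $\gamma(n,m)$ is independent of $v$. Consequently
\[
\rho(n)=\rho_1(n)+\rho_2(n)+\sum_m\gamma(n,m)F(m),
\]
where $\gamma(n,m)\in\bO$, $\rho_2(n)\in\bW$, and $\rho_1(n)$ is independent of $v$ and $F$.

Substitute this into \eqref{lin}. We have
\begin{gather*}
D\bD\rho_1=D\pa_{y_1}\rho_1+\sum_ma(m)(D+\theta_m)X_m\rho_1,\qquad D\bD\rho_2\in\sum_ma(m)\bW,\\
D\bD(\gamma F(m))=-\gamma\,a(m)-(\pa_{y_1}\gamma)\,w_1(m).
\end{gather*}
The products $a(n)F(k)$ occur only on the right of \eqref{lin}, so $\gamma=0$. The coefficient of $1$ then gives $D\pa_{y_1}\rho_1(n)=0$, that is, $\pa_{y_1}\rho_1(n)\in\bO$. Moving an element of $\bO$ from $\rho_1(n)$ to $\rho_2(n)$, we may assume $\rho_1(n)\in\cU$. The coefficient of $a(m)$ shows that
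\[
\kappa(n,m):=(D+\theta_m)X_m\rho_1(n)-C_{nm}\rho_1(m)
\]
lies in $\cU\cap\bW$, so it is a parameter. By adding $\kappa(m,m)/2$ to $\rho_1(m)$ and subtracting it from $\rho_2(m)$, we arrange that $\kappa(m,m)=0$ for all $m$.

Then $G=X_m\rho_1(n)-\frac12C_{nm}X_m\rho_1(m)\in\cU$ satisfies $(D+\theta_m)G=\kappa(n,m)$. Since $Dv_1(m-1)=a(m)$, this means
\[
a(m)G-\kappa(n,m)\,v_1(m-1)\in\ker D=\bO .
\]
Differentiation in $v_1(m-1)$ gives $\kappa(n,m)=0$. Thus $\rho_1$ solves \eqref{lin}, and so does $\rho_2$.
\end{proof}

The next lemma is the central step. It rebuilds the whole matrix $Q$ from the scalar sequence $\rho$.

\begin{lemma}\label{lem:half}
Let $\rho$ solve \eqref{lin}, with all $\rho(n)\in\cU$. Then $\rho=\rho_Q$ for
\[
Q=S_1AS_1^{-1}+\sum c_{\alpha\beta}\,q_\alpha\otimes r_\beta ,
\]
where the $c_{\alpha\beta}$ are parameters, and $A$ is bounded above, has entries in $\cO$ and satisfies $\pa_{x_1}A=[\Lambda,A]$.
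\end{lemma}
\begin{proof}
\emph{Step 1: an auxiliary matrix.} By \eqref{XD}, equation \eqref{lin} is equivalent to
\begin{equation}\label{half}
(D+\theta_m)X_m\rho(n)=C_{nm}\rho(m)\qquad\text{for all }m,n.
\end{equation}
Define a strictly upper triangular matrix $R$ over $\cU$ by $R_{n-1,n}=\frac12X_n\rho(n)$ and $R_{i-1,j}=X_iR_{ij}$ for $i<j$. Then \eqref{half} and Lemma \ref{lem:kernel}(3) give
\begin{equation}\label{R0}
(D+\theta_n)R_{n-1,n}=\rho(n),\qquad X_m\rho(n)=C_{nm}R_{m-1,m}.
\end{equation}
We claim that
\begin{align}
(D+u(j)-u(i))R_{ij}&=R_{i+1,j}-R_{i,j-1}&&(j-i\ge2),\label{R1}\\
X_mR_{ij}&=\delta_{mi}R_{i-1,j}-\delta_{m,j+1}R_{i,j+1}&&(j-i\ge1).\label{R2}
\end{align}
These are proved by induction on $d=j-i$, together with
\begin{equation}\label{R3}
\begin{split}
(D+u(j)-u(i)+\theta_m)X_mR_{ij}={}&\delta_{mi}(R_{ij}-R_{i-1,j-1})\\
&-\delta_{m,j+1}(R_{i+1,j+1}-R_{ij}).
\end{split}
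\end{equation}
Applying $X_m$ to the first equation of \eqref{R0} gives
\[
(D+\theta_n+\theta_m)X_mR_{n-1,n}=C_{nm}(R_{m-1,m}-R_{n-1,n}),
\]
which is \eqref{R3} for $d=1$.

Assume \eqref{R3} on the $d$-th diagonal. Its case $m=i$ is \eqref{R1} on the diagonal $d+1$. Its case $m=j+1$ then says that $X_{j+1}R_{ij}+R_{i,j+1}$ is killed by $D+u(j+1)-u(i)$. For all other $m$, its right-hand side is zero. Since $u(j)-u(i)=\theta_{i+1}+\dots+\theta_j$, Lemma \ref{lem:kernel}(3) gives \eqref{R2} on the diagonal $d$.

Now apply $X_m$ to \eqref{R1} with $j-i=d+1$. The left side becomes
\[
(D+u(j)-u(i)+\theta_m)X_mR_{ij}+(\delta_{mj}-\delta_{m,j+1}-\delta_{mi}+\delta_{m,i+1})R_{ij}.
\]
By \eqref{R2} on the diagonal $d$, the right side becomes
\[
\delta_{m,i+1}R_{ij}-\delta_{m,j+1}R_{i+1,j+1}-\delta_{mi}R_{i-1,j-1}+\delta_{mj}R_{ij}.
\]
This is \eqref{R3} on the diagonal $d+1$, and the claim follows.

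Equation \eqref{R2} reads $X_mR=[e_{m,m-1},R]_{>0}$. Commutation with $e_{kl}$, $k>l$, preserves the lower triangular matrices. Hence \eqref{bracket} gives $E_{kl}R=[e_{kl},R]_{>0}$, that is,
\begin{equation}\label{R4}
E_{kl}R_{ij}=\delta_{ik}R_{lj}-\delta_{jl}R_{ik}\qquad(k>l,\ i<j).
\end{equation}

\emph{Step 2: the squared eigenfunctions.} Choose $H\ge2$ so that \eqref{far1} applies to $G=R_{01}$. Let $l\le-H$ and $k\ge H$. By \eqref{R4}, $E_{kl}R_{01}=0$, so $R_{01}$ is independent of $\Omega$. By \eqref{R4} and \eqref{far2},
\[
R_{lk}=-E_{k1}E_{0l}R_{01}=\sum_{\alpha,\beta}c_{\alpha\beta}\,q_\alpha(l)r_\beta(k),\qquad c_{\alpha\beta}:=\frac{\pa^2R_{01}}{\pa q_\alpha(0)\,\pa r_\beta(1)} .
\]
Substitution in \eqref{R1} gives $\sum(Dc_{\alpha\beta})q_\alpha(l)r_\beta(k)=0$ for $l<-H$ and $k>H$. So $Dc_{\alpha\beta}=0$, and $c_{\alpha\beta}\in\cU\cap\bO$ is a parameter.

Put $Q'=\sum c_{\alpha\beta}\,q_\alpha\otimes r_\beta$. The pair $(\rho_{Q'},Q'_{>0})$ satisfies \eqref{R0}, \eqref{R1} and \eqref{R2}. After subtracting it from $(\rho,R)$, we may assume that $R_{ij}=0$ for $i\le-H$, $j\ge H$.

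If $R$ vanishes on the quadrant $\{i\le s-H,\ j\ge s+H\}$, then \eqref{R1}, solved for $R_{i+1,j}$ or for $R_{i,j-1}$, shows that it vanishes on the quadrants with $s+1$ and $s-1$ in place of $s$. Therefore $R_{ij}=0$ whenever $j-i\ge2H$, and $R$ is bounded above.

\emph{Step 3: undressing.} The matrix $\tilde A=S_1^{-1}RS_1$ is now defined, with entries in $\cU$. We have
\begin{align*}
X_m\tilde A&=S_1^{-1}(X_mR-[e_{m,m-1},R])S_1,\\
D\tilde A-[\Lambda,\tilde A]&=S_1^{-1}(DR-[B_{x_1},R])S_1 .
\end{align*}
By \eqref{R2}, the first matrix contains no $\Lambda^k$ with $k\ge1$. By \eqref{R1}, the second contains no $\Lambda^k$ with $k\ge2$. Write $\tilde A_{>0}=\sum_{k\ge1}\diag[A_k(n)]\Lambda^k$. It follows that, for $k\ge1$,
\[
A_k(n)\in\ker\bD=\cO,\qquad A_k(n+1)-A_k(n)=\pa_{x_1}A_{k+1}(n).
\]
Define $A_0,A_{-1},\dots$ successively by the same relation, with $A_k(0)=0$. Then $A=\sum_k\diag[A_k(n)]\Lambda^k$ satisfies $\pa_{x_1}A=[\Lambda,A]$. The matrix $Q=S_1AS_1^{-1}$ satisfies $DQ=[B_{x_1},Q]$, and $Q_{>0}=R$ because $A-\tilde A$ is lower triangular. Finally,
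\[
\rho_Q(n)=(D+\theta_n)Q_{n-1,n}=(D+\theta_n)R_{n-1,n}=\rho(n).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lin}
Every solution of \eqref{lin} of finite order equals $\rho_Q$ for a matrix $Q$ of the form \eqref{standard} with $\nabla_tA=0$, $\bar\nabla_t\bar A=0$ and $\pa_tc_{\alpha\beta}=0$ for $t=x_1,y_1$.
\end{proposition}
\begin{proof}
Split $\rho=\rho_1+\rho_2$ by Lemma \ref{lem:split}. Lemma \ref{lem:half} applies to $\rho_1$. It also applies to the solution $\hat\rho(n)=\iota\rho_2(1-n)\in\cW$. As $\hat\rho$ is independent of $q$ and $r$, we get $\hat\rho=\rho_{\hat Q}$ with $\hat Q=S_1\hat AS_1^{-1}$. Put $\bar A=-J(\iota\hat A)J$. Then $\bar\nabla_t\bar A=0$ for $t=x_1,y_1$, and $\iota\hat Q_{nn}=-(S_2\bar AS_2^{-1})_{-n,-n}$. Hence $\rho_2=\rho_{S_2\bar AS_2^{-1}}$.
\end{proof}

\section{the completeness of the squared eigenfunction symmetries}
We can now prove the main results. The first concerns the Toda lattice equation alone, for which $w_i,v_i,F,q,r,\Omega$ are nonlocal variables. It is not assumed that the symmetry acts on any of these variables.

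\begin{theorem}\label{thm:eq}
Let $N=1$. The solutions of finite order of the linearized Toda lattice equation \eqref{lin} are exactly the sequences $\rho(n)=Q_{nn}-Q_{n-1,n-1}$ with
\[
Q=\sum_{k=1}^pf_k(M_1)L_1^k+\sum_{k=1}^pg_k(M_2)L_2^k+\sum_{\alpha,\beta}c_{\alpha\beta}\,q_\alpha\otimes r_\beta .
\]
Here $p\ge0$, the $f_k,g_k$ are arbitrary germs of functions of one variable, and the $c_{\alpha\beta}$ are constants. The $f_k$, $g_k$ and $c_{\alpha\beta}$ are determined by $\rho$.
\end{theorem}
\begin{proof}
These sequences are solutions by \eqref{dress} and Lemma \ref{lem:bare}. Conversely, Proposition \ref{prop:lin} and Lemma \ref{lem:bare} give such a $Q$ with sums over all $k\le p$. The terms with $k\le0$ contribute only $f_0(x_1)+g_0(y_1)$ to $Q_{nn}$, so they may be dropped.

For uniqueness, $c_{\alpha\beta}$ is the coefficient of $q_\alpha(n)r_\beta(n)$ in $\rho(n)$. Also $\pa\rho(n)/\pa w_p(n+p)=-f_p(x_1)$ and $\pa\rho(n)/\pa v_p(n-1-p)=g_p(y_1)$. The remaining functions are determined by downward induction.
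\end{proof}

For example, $Q=f(M_1)L_1$ gives the conformal symmetry $\rho(n)=f(x_1)D\log a(n)+f'(x_1)$. The hypothesis of finite order cannot be dropped from Theorem \ref{thm:eq}. Indeed \eqref{lin} is a three-term recursion in $n$, so without it $\rho(0),\rho(1)\in\cR$ could be chosen at will.

\begin{theorem}\label{thm:N}
For every $N\ge1$, the symmetries of finite order of the $N$-th system are exactly
\[
Q=\sum_{k\le p}f_k\Big(\frac{M_1L_1^{1-N}}N\Big)L_1^k+\sum_{k\le p}g_k\Big(\frac{M_2L_2^{1-N}}N\Big)L_2^k+\sum_{\alpha,\beta}c_{\alpha\beta}\,q_\alpha\otimes r_\beta ,
\]
with arbitrary germs $f_k,g_k$ and constants $c_{\alpha\beta}$. These data are unique, except that a constant may be added to $f_0$ and subtracted from $g_0$.
\end{theorem}
\begin{proof}
These matrices are symmetries by \eqref{dress} and Lemma \ref{lem:bare}. The uniqueness follows from Lemmas \ref{lem:unique} and \ref{lem:bare}.

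Let $Q$ be any symmetry of finite order. Apply Proposition \ref{prop:lin} to $\rho_Q$, and subtract the resulting matrix from $Q$. The difference $P$ satisfies \eqref{laxQ} for $t=x_1,y_1$, and all its diagonal entries equal one function $h\in\cR$. Separating the triangular parts of these two equations gives
\[
\bD P_l=[B_{y_1},P_l],\qquad DP_{>0}=[B_{x_1},P_{>0}],\qquad Dh=P_{n+1,n}-P_{n,n-1}.
\]
Thus $\bD(S_1^{-1}P_lS_1)=0$ and $D(S_2^{-1}P_{>0}S_2)=0$. By Lemma \ref{lem:kernel}(2), these two matrices have entries in $\cO$ and $\bO$ respectively. In particular $P_{n,n-1}=(S_1^{-1}P_lS_1)_{n,n-1}\in\cO$, so $Dh\in\cO$. Then $h$ differs from an $x_1$-primitive of $Dh$ by an element of $\ker D=\bO$, so $h$ depends only on the times. We conclude that $P$, and hence $Q$, has the form \eqref{standard}, with $A,\bar A,c_{\alpha\beta}$ depending only on the times.

Now use \eqref{laxQ} for every $t$. By \eqref{dress} and Lemma \ref{lem:unique}, the $c_{\alpha\beta}$ are constant and $\nabla_tA=-\bar\nabla_t\bar A=\eta_t$ for scalar functions $\eta_t$ of the times. The operators $\nabla_t$ commute, so $\eta_t=\pa_t\eta$ for some $\eta$. Replacing $(A,\bar A)$ by $(A-\eta,\bar A+\eta)$ does not change $Q$, and it makes $\nabla_tA=\bar\nabla_t\bar A=0$. Lemma \ref{lem:bare} completes the proof.
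\end{proof}

For the whole hierarchy the arbitrary functions disappear. Call a family of constants $(b_{ml})_{m\ge0,\,l\in\mathbb Z}$ \emph{admissible} if, for every $N\ge1$, the numbers $l+Nm$ with $b_{ml}\ne0$ are bounded above. In the $N$-th system, $\Gamma^m\Lambda^l$ contains only powers $\Lambda^k$ with $k\le l+(N-1)m$. So for an admissible family the series $\sum b_{ml}\Gamma^m\Lambda^l$ is bounded above, and only finitely many of its terms contribute to each diagonal.

\begin{theorem}\label{thm:full}
The symmetries of finite order of the Toda lattice hierarchy are exactly
\begin{equation}\label{main}
Q=\sum_{m,l}b_{ml}M_1^mL_1^l+\sum_{m,l}\bar b_{ml}M_2^mL_2^l+\sum_{\alpha,\beta}c_{\alpha\beta}\,q_\alpha\otimes r_\beta ,
\end{equation}
where $(b_{ml})$ and $(\bar b_{ml})$ are admissible and the $c_{\alpha\beta}$ are constants. The coefficients are unique, except that $b_{00}$ and $\bar b_{00}$ enter only through their sum.
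\end{theorem}
\begin{proof}
The series \eqref{main} defines a symmetry of each $N$-th system by \eqref{dress}, and these symmetries are compatible.

Conversely, let $(Q^{(N)})$ be a symmetry of finite order. By Theorem \ref{thm:N}, $Q^{(N)}$ has the form \eqref{standard}, with $A^{(N)},\bar A^{(N)}$ as in Lemma \ref{lem:bare}. Fix the free constant by requiring the $(0,0)$ entry of $\bar A^{(N)}$ to vanish at $y=0$. By uniqueness, the $c_{\alpha\beta}$ are independent of $N$, and $A^{(N+1)},\bar A^{(N+1)}$ restrict to $A^{(N)},\bar A^{(N)}$.

Apply Lemma \ref{lem:bare} to $A^{(N+1)}$ and put $x_{N+1}=0$. For some $p$ depending on $N$,
\[
A^{(N)}=\sum_{k\le p}\sum_{j\ge0}\frac{f_k^{(j)}(0)}{j!\,(N+1)^j}\,(\Gamma\Lambda^{-N})^j\Lambda^k .
\]
Since $[\Lambda,\Gamma]=1$, the $(j,k)$ term is a combination of the monomials $\Gamma^m\Lambda^l$ with $m=j-s$ and $l=k-Nj-s$, where $0\le s\le j$. For these, $l+Nm=k-(N+1)s\le p$. In particular each pair $(m,l)$ comes from finitely many $(j,k)$. Therefore
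\[
A^{(N)}=\sum_{l+Nm\le p}b^{(N)}_{ml}\,\Gamma^m\Lambda^l
\]
with constant coefficients.

At $x=0$ one has $\Gamma^m\Lambda^l=\diag[n(n-1)\cdots(n-m+1)]\Lambda^{l-m}$, and each diagonal receives finitely many terms. So the $b^{(N)}_{ml}$ are determined by $A^{(N)}|_{x=0}$, which does not depend on $N$. They therefore form a single family, and it is admissible. The matrix $\bar A$ is treated in the same way. The uniqueness statement follows from this argument and Theorem \ref{thm:N}.
\end{proof}

By \eqref{generating}, each term of \eqref{main} is a squared eigenfunction symmetry or a coefficient of one. In this sense the squared eigenfunction symmetries are complete. Theorem \ref{thm:N} also shows that the first two flows determine the hierarchy.

\begin{corollary}
Let a flow of finite order commute with $D_{x_1}$ and $D_{y_1}$, and have no explicit dependence on the times. Up to a flow which fixes $L_1$ and $L_2$, it is a finite linear combination, with constant coefficients, of the flows \eqref{sato} and the squared eigenfunction flows.
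\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:N} with $N=1$. From $\pa_{x_1}Q=0$ we get $\pa_{x_1}A=0$, hence $[\Lambda,A]=0$ and $A=\sum_{k\le p}b_k\Lambda^k$ with constant $b_k$. Similarly $\bar A=\sum_{k\le p}\bar b_k\Lambda^{-k}$. For $k\ge1$, the matrices $-L_1^k$ and $L_2^k$ generate the $x_k$-flow and the $y_k$-flow. The terms with $k\le0$ multiply $S_1$ or $S_2$ on the right by a constant series in $\Lambda^{\pm1}$, and so they fix $L_1$ and $L_2$.
\end{proof}

\section{the actions of the symmetries on the tau function}
The tau function is defined by \eqref{taudef}. Accordingly, an action of a symmetry $Q$ on it is a sequence $K(n)=\pa_QF(n)$ in $\cR$ which satisfies the linearization of \eqref{taudef}:
\begin{equation}\label{K}
K(n+1)-K(n)=-Q_{nn},\qquad D_tK(n)=\pa_Q(D_tF(n)).
\end{equation}
By Lemma \ref{lem:kernel}(2), $K$ is unique up to a constant. Its existence was not part of the definition of a symmetry, but it now follows.

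Write a symmetry of finite order in the form \eqref{standard}, with $\nabla_tA=\bar\nabla_t\bar A=0$. By \eqref{cocycle}, there is a function $h(n;x,y)$, unique up to a constant, such that
\[
h(n+1)-h(n)=A_{nn}+\bar A_{nn},\quad \pa_{x_k}h(n)=\omega_n(\Lambda^k,A),\quad \pa_{y_k}h(n)=\omega_n(\Lambda^{-k},\bar A).
\]
Define the linear differential operator
\[
\mathbb W_n=h(n)+\sum_{i,j\ge0}\Big(A_{n-1-i,n+j}\,H_{ji}(\pa_x)-\bar A_{n+i,n-1-j}\,H_{ji}(\pa_y)\Big).
\]
In each $N$-th system the sum is finite, and the operator does not depend on the solution.

\begin{proposition}\label{prop:tau}
Every symmetry of finite order acts on the tau function, by
\begin{equation}\label{asvm}
\pa_Q\tau(n)=-\mathbb W_n\tau(n)-\sum_{\alpha,\beta}c_{\alpha\beta}\,\Omega_{\alpha\beta}(n)\,\tau(n).
\end{equation}
In particular, a symmetry of finite order which does not involve the eigenfunctions acts linearly on $\tau$.
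\end{proposition}
\begin{proof}
All traces below are finite sums. From $\pa_QZ_n=S_1^{-1}[\Pi_n,Q_l]S_1$ and $\pa_Q\bar Z_n=-S_2^{-1}[\Pi_n,Q_u]S_2$ we obtain
\begin{align*}
\pa_Q(D_{x_k}F(n))&=\tr(L_1^k[\Pi_n,Q_l])=-\omega_n(B_{x_k},Q),\\
\pa_Q(D_{y_k}F(n))&=\tr(L_2^k[\Pi_n,Q_u])=-\omega_n(B_{y_k},Q).
\end{align*}
We check that \eqref{K} is solved by
\[
K(n)=-\tr(AZ_n)-\tr(\bar A\bar Z_n)-h(n)-\sum c_{\alpha\beta}\,\Omega_{\alpha\beta}(n).
\]
First, $Z_{n+1}-Z_n=S_1^{-1}e_{nn}S_1-e_{nn}$, so
\[
\tr(AZ_{n+1})-\tr(AZ_n)=(S_1AS_1^{-1})_{nn}-A_{nn},
\]
and likewise for $\bar A$. Together with \eqref{potential}, this gives the first equation of \eqref{K}.

Next, by \eqref{sato},
\[
D_{x_k}Z_n=S_1^{-1}[\Pi_n,B_{x_k}]S_1+[\Lambda^k,Z_n+\Pi_n],\qquad D_{y_k}Z_n=S_1^{-1}[\Pi_n,B_{y_k}]S_1 .
\]
Using $\nabla_tA=0$ and $\tr[\Lambda^k,AZ_n]=0$, we find
\begin{align*}
D_{x_k}\tr(AZ_n)&=\omega_n(B_{x_k},S_1AS_1^{-1})-\omega_n(\Lambda^k,A),\\
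D_{y_k}\tr(AZ_n)&=\omega_n(B_{y_k},S_1AS_1^{-1}).
\end{align*}
The same computation applies to $\tr(\bar A\bar Z_n)$, with $S_2,\Lambda^{-k}$ in place of $S_1,\Lambda^k$ and with $x,y$ exchanged. Adding the derivatives of $h$ and $\Omega_{\alpha\beta}$ gives $D_tK(n)=-\omega_n(B_t,Q)$, which is the second equation of \eqref{K}. Finally, \eqref{hook} turns $K(n)\tau(n)$ into the right side of \eqref{asvm}.
\end{proof}

For $Q=M_i^mL_i^l$, formula \eqref{asvm} is the ASvM formula \cite{ASM,CH} written in components. For $Q=q\otimes r$, it is the infinitesimal form of the binary Darboux transformation \cite{NW,WCC}. The new content of Proposition \ref{prop:tau} is that no other action on the tau function occurs.

\section{Conclusions and Discussions}
The symmetries of finite order have been classified for the two-dimensional Toda lattice equation, for the first $N$ pairs of flows, and for the whole Toda lattice hierarchy. For the hierarchy they are exhausted by the squared eigenfunction symmetries and by series in the additional symmetries. Several properties which are usually built into an ansatz turn out to be forced. A symmetry of the hierarchy is polynomial in the entries of $S_1^{\pm1},S_2^{\pm1}$, and in any finite set of times when the others are zero. It contains the eigenfunctions only through the products $q_\alpha\otimes r_\beta$. Its generator $Q$ cannot contain the potentials.

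The classification concerns formulas which are valid for all solutions and all choices of eigenfunctions. It therefore does not cover reductions, where the variables \eqref{variables} are no longer independent. The condition of finite order is necessary in Theorem \ref{thm:eq}, and we do not know whether it is automatic in Theorems \ref{thm:N} and \ref{thm:full}. It would be natural to try the same method on the hierarchies of types B and C \cite{CH2} and on the modified Toda hierarchy \cite{GWZC}.

\begin{thebibliography}{99}
\bibitem{oevel} W. Oevel, Darboux theorems and Wronskian formulas for integrable systems I. Constrained KP flows, Physica A 195 (1993), 533--576.
\bibitem{OC} W. Oevel and S. Carillo, Squared eigenfunction symmetries for soliton equations, Parts I and II, J. Math. Anal. Appl. 217 (1998), 161--199.
\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.
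\bibitem{ANP} H. Aratyn, E. Nissimov and S. Pacheva, Method of squared eigenfunction potentials in integrable hierarchies of KP type, Comm. Math. Phys. 193 (1998), 493--525.
\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, A Lax representation for the vertex operator and the central extension, Comm. Math. Phys. 171 (1995), 547--588.
\bibitem{dickey} L. A. Dickey, On additional symmetries of the KP hierarchy and Sato's B\"acklund transformation, Comm. Math. Phys. 167 (1995), 227--233.
\bibitem{UT} K. Ueno and K. Takasaki, Toda lattice hierarchy, Adv. Stud. Pure Math. 4 (1984), 1--95.
\bibitem{CH} J. P. Cheng and J. S. He, On the squared eigenfunction symmetry of the Toda lattice hierarchy, arXiv:1211.2534.
\bibitem{CH2} J. P. Cheng and J. S. He, Squared eigenfunction symmetries for the BTL and CTL hierarchies, arXiv:1302.3070.
\bibitem{GWZC} W. Guan, S. Wang, B. Zhang and J. P. Cheng, The transformations of the mToda hierarchy in tau functions, arXiv:2608.24185.
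\bibitem{NW} J. J. C. Nimmo and R. Willox, Darboux transformations for the two-dimensional Toda system, Proc. Roy. Soc. London A 453 (1997), 2497--2525.
\bibitem{WCC} C. Wang, M. Chen and J. P. Cheng, Toda Darboux transformations and vacuum expectation values, arXiv:2408.09457.
\bibitem{KS} K. Kajiwara and J. Satsuma, The conserved quantities and symmetries of the two-dimensional Toda lattice hierarchy, J. Math. Phys. 32 (1991), 506--514.
\bibitem{LQ} S. Y. Lou and X. M. Qian, Generalized symmetries and algebras of the two-dimensional differential-difference Toda equation, J. Phys. A 27 (1994), L641.
\bibitem{shabat} A. B. Shabat, Higher symmetries of two-dimensional lattices, Phys. Lett. A 200 (1995), 121--133.
\bibitem{OW} A. Yu. Orlov and P. Winternitz, $P_\infty$ algebra of KP, free fermions and 2-cocycle in the Lie algebra of pseudodifferential operators, arXiv:solv-int/9701008.
\bibitem{LWM} S. Lafortune, P. Winternitz and L. Martina, Point symmetries of generalized Toda field theories, arXiv:nlin/0004022.
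\bibitem{LWY} D. Levi, P. Winternitz and R. Yamilov, Lie point symmetries of differential-difference equations, arXiv:1004.5311.
\bibitem{kiselev} A. V. Kiselev, Methods of geometry of differential equations in analysis of the integrable field theory models, arXiv:nlin/0406036.
\bibitem{ZS} A. V. Zhiber and A. B. Shabat, Klein-Gordon equations with a nontrivial group, Soviet Phys. Dokl. 24 (1979), 607--609.
\bibitem{LSS} A. N. Leznov, V. G. Smirnov and A. B. Shabat, The group of internal symmetries and the conditions of integrability of two-dimensional dynamical systems, Theoret. and Math. Phys. 51 (1982), 322--330.
\bibitem{yamaguchi} K. Yamaguchi, Differential systems associated with simple graded Lie algebras, Adv. Stud. Pure Math. 22 (1993), 413--494.
\end{thebibliography}
\end{document}
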